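\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Virtual walks in spin space: exact divergence of the width near the voter point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the virtual walk, or time-summed spin, in the two-parameter family of spin models of de Oliveira, Mendes and Santos on the square lattice. Simulations by Mullick and Sen indicated that its distribution $S(x,t)$ is Gaussian in the disordered region, with a width that diverges at the voter point $y=1$, $z=1/2$ with direction dependent exponents $0.62$ and $0.23$. We prove that the walk is asymptotically Gaussian near this point and obtain the exact divergence of $D=\lim\langle x^2\rangle/t$. On the line $y=1$, $z=1/2-\epsilon$ we find $D\simeq2\ln^2(1/\epsilon)/(\kappa\epsilon)$, where $\kappa$ is the amplitude of the probability that three random walkers avoid one another. On the line $z=1/2$, $y=1-\delta$ we find $D\simeq2/[\delta\ln(8/\delta)]$. Both width exponents are therefore $1/2$, and the two directions differ by logarithms. A single formula interpolates between them. The stationary two-point function in space and time is also determined.
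\end{abstract}

\maketitle

\section{Introduction}

The history of a single spin carries information that equal-time quantities do not show. The persistence probability is the best known example. More generally one can study the time spent by a spin in each of its two states \cite{CG83,DG98}, or equivalently the position of a virtual walker whose steps are the successive values of the spin.

Mullick and Sen \cite{MS} simulated this walk in the two-parameter family of Ref.~\cite{OMS}, which contains the voter, majority voter and Ising models. In the disordered region they found a Gaussian distribution whose width diverges at the voter point. The divergence was fitted by $(1/2-z)^{-\mu_1}$ with $\mu_1=0.62$ along $y=1$, and by $(1-y)^{-\mu_2}$ with $\mu_2=0.23$ along $z=1/2$. The equations for the correlation functions do not close on either line, so it is not evident whether these are independent exponents.

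In this paper we settle the question analytically. We show that $\mu_1=\mu_2=1/2$, and we determine the logarithmic factors and the amplitudes. The result covers every direction of approach to the voter point except the coarsening line $y=1$, $z>1/2$.

Section II defines the walk and reviews earlier work. The results are stated in section III and proved in section IV. Section V contains a summary.

\section{The walk and the models}

Spins $\sigma_i=\pm1$ occupy the infinite lattice $\Z^2$, whose origin is denoted by $o$. Initially they are independent and unbiased. Spin $i$ flips at rate $\frac12[1-\sigma_iF]$, where $F$ is the odd function of the sum of its four neighbours with $F(2)=z$ and $F(4)=y$. This is random asynchronous updating, with time measured in Monte Carlo steps. The position of the walker is
\begin{equation}
x(t)=\sum_{s=1}^t\sigma_o(s),
\end{equation}
and $S(x,t)$ is its distribution. We put $D=\lim_{t\to\infty}\langle x(t)^2\rangle/t$ and call $w=\sqrt D$ the width. The distance from the voter point is measured by
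\begin{equation}
\delta=1-y\ge0,\qquad \epsilon=\frac y2-z,\qquad \eta=\max(\delta,|\epsilon|),\qquad \ell=\ln\frac1\eta .
\end{equation}

We now recall what is known. At the voter point itself $x(t)$ obeys a central limit theorem with variance of order $t^2/\ln t$ \cite{CG83}, and the orders of its large deviations were found in \cite{MM}. The line $\epsilon=0$ is the noisy voter model, whose correlations obey closed linear equations \cite{SS,O03}. A description of the whole family by walkers moving backward in time was given in \cite{DG99}. More recent work on virtual walks includes a numerical study of the Ising model \cite{PSS}.

For $y=1$, $z<1/2$ the backward process is a parity conserving branching and annihilating random walk. For such walks in two dimensions, the renormalisation group treatment of Cardy and T\"auber \cite{CT} predicts a density proportional to $\epsilon/\ell^2$, which corresponds to a time scale $\ell^3/\epsilon$. The closest rigorous works are those of Cox, Merle and Perkins \cite{CMP} and of Cox and Perkins \cite{CP}. For perturbations of the voter model with two absorbing states, they show that a dilute minority converges to super-Brownian motion on this time scale, and they deduce coexistence and convergence to a stationary state. These theorems do not give the size or the decay of the stationary correlations. Both are needed for $D$, and both are obtained below.

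We use one result from these works. Let $q(t)$ be the probability that no two of three independent rate-one simple random walks, started from three distinct neighbours of $o$, have met by time $t$. By Proposition 1.3 of \cite{CMP} (see also \cite{LTZ}), the limit
\begin{equation}
\kappa=\lim_{t\to\infty}q(t)\ln^3t
\label{kappa}
\end{equation}
exists and satisfies $0<\kappa<\infty$. The transition probability of a single such walk is denoted by $p_t(i)$.

\section{Distribution functions $S(x,t)$}

The behaviour near the voter point is governed by the rate
\begin{equation}
\lambda=\delta+\frac{\kappa\,\epsilon}{\ell^3}.
\label{lambda}
\end{equation}

\begin{theorem}
Fix $K\ge1$. Let $\epsilon\ge-K\delta$, and let $\eta>0$ be sufficiently small. Then the system converges to a stationary state, the limit $D$ exists, and $x(t)/\sqrt t$ converges in distribution to a centred Gaussian of variance $D$. As $\eta\to0$, uniformly in this region,
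\begin{equation}
D=\frac{2+o(1)}{\lambda\ln(1/\lambda)} .
\label{main}
\end{equation}
Moreover, there is $\Lambda=\lambda[1+o(1)]$ such that the stationary correlation $\Gamma(i,s)=\langle\sigma_o(0)\sigma_i(s)\rangle_{\rm st}$ satisfies
\begin{equation}
\Gamma(i,s)=\frac{\pi}{\ln(8/\Lambda)}\int_s^\infty e^{-\Lambda u}p_u(i)\,du+O(\ell^{-1.1}),
\label{corr}
\end{equation}
uniformly in $i\in\Z^2$ and $s\ge0$.
\end{theorem}

\subsection{$y=1$, $z<1/2$}

Here $\delta=0$ and $\epsilon=1/2-z$, so that
\begin{equation}
w\simeq\sqrt{2/\kappa}\;\,\epsilon^{-1/2}\ln(1/\epsilon).
\label{w1}
\end{equation}
Thus $\mu_1=1/2$. On a log-log plot, the right side has the local exponent $1/2+1/\ln(1/\epsilon)$, which approaches $1/2$ from above.

\subsection{$z=1/2$, $y<1$}

Here $\epsilon=-\delta/2$. On this line, and whenever $|\epsilon|\le K\delta$, we prove the sharper formula
\begin{equation}
w^2=\frac{2}{\delta\ln(8/\delta)}\left[1+O\!\left(\frac{\ln\ell}{\ell^2}\right)\right].
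\label{w2}
\end{equation}
Thus $\mu_2=1/2$, and the amplitude is the same for all straight lines entering the voter point from $y<1$. The leading term gives $w$ the local exponent $1/2-1/[2\ln(8/\delta)]$, which approaches $1/2$ from below. The values $0.62$ and $0.23$ of \cite{MS} deviate from $1/2$ in the directions given by Eqs.~(\ref{w1}) and (\ref{w2}). By Eq.~(\ref{lambda}), one law changes into the other in the narrow region $\delta\sim\kappa\epsilon/\ln^3(1/\epsilon)$.

\subsection{Crossover in time}

Let $E_1(\theta)=\int_\theta^\infty e^{-u}du/u$. Since $p_u(o)\simeq1/(\pi u)$, Eq.~(\ref{corr}) gives $\Gamma(o,s)\simeq E_1(\lambda s)/\ell$ at fixed $\lambda s>0$. Summing Eq.~(\ref{corr}) over pairs of times, we find for a walk begun in the stationary state, at fixed $\lambda t>0$,
\begin{equation}
\langle x(t)^2\rangle_{\rm st}\simeq\frac{\Phi(\lambda t)}{\lambda^2\ell},\qquad
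\Phi(\theta)=\theta^2E_1(\theta)+2\theta-1+(1-\theta)e^{-\theta}.
\end{equation}
The walk therefore crosses over from a nearly ballistic regime, $\Phi\simeq\theta^2\ln(1/\theta)$, to a diffusive one, $\Phi\simeq2\theta$. The scaling function is the same in all directions.

\section{Analysis of the results}

We show that the nonlinear term in the equation of motion can be replaced by a linear damping. In the delicate case this requires that the local magnetisation be small and that the backward process rarely die late. These two facts form the Proposition of subsection B. The Theorem is deduced in subsection C, and the Proposition is proved in subsections D--F.

Throughout, $\eta$ is small, $C$ and $c$ are positive constants depending at most on $K$, and $|i|$ is the maximum norm. We write $\sigma_A=\prod_{i\in A}\sigma_i$. For a function $f$ of the spins, $P_tf(\sigma)$ is its mean after a time $t$ starting from $\sigma$. We use the scales
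\begin{equation}
t_k=\eta^{-1}\ell^{-10k}\quad(k=0,\dots,5),\qquad r=\sqrt{t_3},\qquad T=\ell^3/\eta,\qquad n=\lceil(\ln\ell)^2\rceil .
\end{equation}
A point of a set is called \emph{isolated} if no other point of the set lies within distance $r$ of it.

The following random walk estimates are standard \cite{LL}. For $t\ge1$ one has $p_t(j)\le p_t(o)=1/(\pi t)+O(t^{-2})$, and $p_t(j)\ge c/t$ if $|j|\le\sqrt t$. Two walks started from neighbours of $o$ fail to meet by time $t$ with probability at most $C/\ln(2+t)$. For $u\le t/2$,
\begin{equation}
\sum_i|p_{t-u}(i-j)-p_t(i)|\le C\left(|j|/\sqrt t+u/t\right).
\label{tv}
\end{equation}

\subsection{Ancestors of a spin}

Place marks on the time axis of each site at rate one, and let each mark point to a random neighbour. With probability $\delta$ it is a \emph{noise} mark, and the spin is reset by a fair coin. With probability $\epsilon$ if $\epsilon\ge0$, or $2|\epsilon|$ if $\epsilon<0$, it is a \emph{branching} mark. The spin then becomes the product (if $\epsilon\ge0$) or the majority (if $\epsilon<0$) of the other three neighbours. Otherwise it is a \emph{copy} mark, and the spin copies the indicated neighbour. For both signs of $\epsilon$ this gives $F(4)=1-\delta=y$ and $F(2)=y/2-\epsilon=z$.

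Let $\Xi^A_t$ be the set of ancestors of $A$ after a backward time $t$. Its particles jump at copy marks, split into three at branching marks, die at noise marks and merge on meeting. It is dominated by the \emph{free} branching walk, in which particles move independently and neither die nor merge. Doob's inequality, applied to the sum of $e^{\pm\theta j_1}$ or $e^{\pm\theta j_2}$ over the free particles $j$, gives for $0<\theta\le1$
\begin{equation}
\Prob(\Xi^o\text{ reaches distance }d\text{ by time }t)\le4e^{C(\eta+\theta^2)t-\theta d}.
\label{speed}
\end{equation}
For $1\le t\le2t_0$ the choice $\theta=t^{-1/2}$ makes this at most $Ce^{-d/\sqrt t}$.

Let $J$ be the number of non-copy marks met by $\Xi^o$ up to time $t_1$. Comparison with a pure birth process gives
\begin{equation}
\Prob(J\ge1)\le C\ell^{-10},\qquad \E[(1+2J)^2;J\ge2]\le C\ell^{-20}.
\label{J}
\end{equation}
Over short times we can thus compare with the voter model obtained by turning all marks into copy marks, as is done in \cite{CP}.

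Define the local magnetisation $m_i=\sum_jp_{t_4}(j-i)\sigma_j$.

\begin{lemma}\label{smooth}
If $i_1,\dots,i_k$, with $k\le4$, are distinct isolated points of a finite set $A$, then in every configuration
$|P_{t_4}\sigma_A|\le|m_{i_1}\cdots m_{i_k}|+C\ell^{-10}$.
\end{lemma}

\begin{proof}
Surround each $i_l$ by a box of radius $r/3$. We have $r/\sqrt{t_4}=\ell^5$. By Eq.~(\ref{speed}), summed over starting sites, the following holds except with probability $Ce^{-c\ell^5}$: up to time $t_4$ the ancestors of each $i_l$ stay in its box, and those of the rest of $A$ avoid all the boxes. These $k+1$ groups then use disjoint sets of marks, so the mean of the product factorises up to that error. The factor belonging to $i_l$ is $m_{i_l}+O(\eta t_4)$, and the remaining factor has modulus at most one.
\end{proof}

\subsection{Decay of correlations}

The region of the Theorem is covered by two cases.

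\emph{Case I: $|\epsilon|\le K\delta$.} Here $\lambda=\delta[1+O(\ell^{-3})]$. Three particles born together fail to merge into one within a time $u$ with probability at most $C/\ln(2+u)$. With Eq.~(\ref{J}) this gives
\[
\E|\Xi^o_{t_1}|\le1-\delta t_1+C\eta t_1/\ell\le e^{-\delta t_1/2}.
\]
Since $\Xi^A_t=\bigcup_{i\in A}\Xi^i_t$, the mean $\E|\Xi^o_t|$ is submultiplicative in $t$, and so it is at most $Ce^{-\delta t/2}$. All ancestries therefore die, and the system converges to a unique stationary state. If the ancestry of $\sigma_o(t+s)$ dies within a time $s$, this spin depends only on marks later than $t$ and is odd in the coins. Hence
\begin{equation}
|\langle\sigma_o(t)\sigma_o(t+s)\rangle|\le Ce^{-\delta s/2}.
\label{tailI}
\end{equation}

\emph{Case II: $\epsilon\ge\delta$.} Here $\eta=\epsilon$ and $\lambda=\delta+\kappa/T$. Turn the noise marks into copy marks. Let $\xi^A_t$ be the backward process in which particles jump and split as above, but annihilate in pairs instead of merging \cite{Griffeath}. With $\oplus$ denoting addition modulo two,
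\[
\xi^A_t=\bigoplus_{i\in A}\xi^i_t .
\]
We call $\xi^i$ the \emph{family} of $i$. Its size is always odd. If $\delta=0$, then $\sigma_A(t)=\sigma_{\xi^A_t}(0)$. If $\delta>0$, the same holds unless $\xi^A$ meets a former noise mark, in which case the coin makes the mean vanish. For the random initial state, therefore,
\begin{equation}
\langle\sigma_A(t)\rangle=\Prob(\xi^A_t=\emptyset,\text{ no noise mark is met}).
\label{dual}
\end{equation}
This increases with $t$, so the system converges to a stationary state with the symmetries of the lattice. The same formula gives $\langle\sigma_o(t)\sigma_o(t+s)\rangle$ if we start from $\{o\}$, insert a particle at $o$ (modulo two) at backward time $s$, and stop at $t+s$.

\begin{proposition}
Let $\delta=0$ and let $\epsilon>0$ be small.

(a) Let $\tau$ be the extinction time of $\xi^A$ with $|A|\le4$, or of $\xi^o$ with a particle inserted at $o$ at any fixed time. Then
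$\Prob(t\le\tau<\infty)\le C\exp[-c(t/nT)^{1/2}]$.

(b) $\langle m_o^4\rangle_{\rm st}\le C\ell^{-1.48}$.
\end{proposition}

By Eq.~(\ref{dual}), noise can only reduce the correlations, so (b) holds throughout Case II. The autocorrelation at lag $s$ is nonnegative and at most $\Prob(s\le\tau<\infty)$. It is also at most $e^{-\delta s}$, because $\xi^o$ is nonempty before the insertion. Together with Eq.~(\ref{tailI}), this shows that in both cases, for all $t$,
\begin{equation}
|\langle\sigma_o(t)\sigma_o(t+s)\rangle|\le C\exp[-c(\lambda s/n)^{1/2}].
\label{tail}
\end{equation}

\subsection{Proof of the Theorem}

\emph{Gaussian form.} Eq.~(\ref{tail}) and dominated convergence give
\begin{equation}
D=1+2\sum_{s\ge1}\Gamma(o,s).
\label{GK}
\end{equation}
Since $0\le z\le y$, the dynamics is monotone. For such a spin system started from a product measure, the variables $\sigma_o(1),\sigma_o(2),\dots$ are associated, meaning that increasing functions of them have nonnegative covariance \cite{Harris,Liggett}. The theorem of Cox and Grimmett \cite{CGr} states that normalised sums of associated variables are asymptotically Gaussian under three conditions: the variances are bounded below, the third absolute moments are bounded above, and $\sup_t\sum_{|t'-t|\ge s}{\rm Cov}(\sigma_o(t),\sigma_o(t'))$ is finite and tends to zero as $s\to\infty$. The first two are immediate, and the third follows from Eq.~(\ref{tail}).

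\emph{Linearisation.} Let $N_i$ be the mean of the four neighbours of $i$, and let $V_i$ be the mean of their four triple products. Checking the values $0,2,4$ of their sum shows that $F=yN_i+\epsilon(V_i-N_i)$. Put $q=q(t_2)$ and $\Lambda=\delta+\epsilon q$. By Eq.~(\ref{kappa}), $\Lambda=\lambda[1+o(1)]$. Let $\Delta$ be the generator of the random walk, so that $\Delta\sigma_i=N_i-\sigma_i$. The generator $\mathcal L$ of the spin system then acts as
\begin{equation}
\mathcal L\sigma_i=F-\sigma_i=(\Delta-\Lambda)\sigma_i+U_i,\qquad
U_i=\epsilon(V_i-N_i+q\sigma_i)-\delta(N_i-\sigma_i).
\label{gen}
\end{equation}
Clearly $|U_i|\le C\eta$. We claim that
\begin{equation}
\langle|P_sU_i|\rangle_{\rm st}\le C\lambda\chi\quad\text{for } s\ge t_1,\qquad
\chi=\begin{cases}\ell^{-3}&\text{in Case I,}\\ \ell^{-1.1}&\text{in Case II.}\end{cases}
\label{closure}
\end{equation}
Since $\langle|P_sf|\rangle_{\rm st}$ is nonincreasing in $s$, it suffices to take $s=t_1$.

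Let $\bar\sigma=\sum_jp_{t_1}(j-i)\sigma_j$. By Eqs.~(\ref{tv}) and (\ref{J}), both $P_{t_1}\sigma_i$ and $P_{t_1}N_i$ equal $\bar\sigma+O(\ell^{-10})$. To the same accuracy, $P_{t_1}V_i$ is obtained by following three annihilating walks. If two of them meet before $t_2$, the third continues alone. By Eq.~(\ref{tv}), this event contributes $(1-q)\bar\sigma+O(\sqrt{t_2/t_1})$. Otherwise the walks occupy a three-point set $B$ at time $t_2$. The probability that two of them are then within distance $r$ is at most $Cr^2/t_2=C\ell^{-10}$. The terms in $\bar\sigma$ cancel in $P_{t_1}U_i$, and we obtain
\[
\langle|P_{t_1}U_i|\rangle_{\rm st}\le|\epsilon|\,q\,\sup_B\langle|P_{t_1-t_2}\sigma_B|\rangle_{\rm st}+C\eta\ell^{-5},
\]
where $B$ runs over sets of three isolated points. The last term is at most $C\lambda\ell^{-5}$ in Case I and $C\lambda\ell^{-2}$ in Case II. In Case I we have $|\epsilon|q\le C\lambda\ell^{-3}$. In Case II we have $\epsilon q\le C\lambda$, and Lemma~\ref{smooth}, H\"older's inequality and part (b) of the Proposition bound the supremum by $\langle m_o^4\rangle_{\rm st}^{3/4}+C\ell^{-10}\le C\ell^{-1.11}$. This proves Eq.~(\ref{closure}).

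\emph{Equal times.} Let $G(i)=\int_0^\infty e^{-\Lambda u}p_u(i)\,du$. Then $\sum_iG(i)=1/\Lambda$, and the usual expansion of the lattice Green function gives $G(i)\le G(o)=\pi^{-1}\ln(8/\Lambda)+O(\Lambda\ell)$. For $i\ne o$, stationarity and lattice symmetry give $0=\langle\mathcal L(\sigma_o\sigma_i)\rangle_{\rm st}=2\langle\sigma_o\mathcal L\sigma_i\rangle_{\rm st}$. In other words,
\[
(\Lambda-\Delta)\Gamma(i,0)=\langle\sigma_oU_i\rangle_{\rm st}\quad(i\neq o),\qquad \Gamma(o,0)=1 .
\]
The homogeneous problem has the solution $G(i)/G(o)$. Representing the difference by a walk stopped at $o$, we get
\[
|\Gamma(i,0)-G(i)/G(o)|\le\sum_jG(i-j)\,|\langle\sigma_oU_j\rangle_{\rm st}| .
\]
The sites with $|j|\le\ell\sqrt{t_1}$ contribute at most $C\ell\cdot\ell^2t_1\cdot\eta=C\ell^{-7}$. For all other sites, Eq.~(\ref{speed}) gives $P_{t_1}(\sigma_oU_j)=(P_{t_1}\sigma_o)(P_{t_1}U_j)+O(\eta e^{-\ell/4})$. Stationarity and Eq.~(\ref{closure}) then yield $|\langle\sigma_oU_j\rangle_{\rm st}|\le C\lambda\chi$. Hence $\Gamma(i,0)=G(i)/G(o)+O(\chi)$.

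\emph{Unequal times.} By Eq.~(\ref{gen}), $\partial_s\Gamma=(\Delta-\Lambda)\Gamma+\langle\sigma_oP_sU_i\rangle_{\rm st}$. The last term is at most $C\eta$ in modulus for $s<t_1$, and at most $C\lambda\chi$ afterwards. Its total effect on $\Gamma$ is $O(\eta t_1+\chi)=O(\chi)$. Therefore
\begin{equation}
\Gamma(i,s)=\frac1{G(o)}\int_s^\infty e^{-\Lambda u}p_u(i)\,du+O(\chi),
\label{corr2}
\end{equation}
which gives Eq.~(\ref{corr}).

\emph{Width.} At $i=o$ the main term of Eq.~(\ref{corr2}) decreases in $s$ from the value one. Its contribution to Eq.~(\ref{GK}) is thus
\[
\frac2{G(o)}\int_0^\infty u\,e^{-\Lambda u}p_u(o)\,du+O(1)=\frac2{\Lambda\ln(8/\Lambda)}+O(1).
\]
We use Eq.~(\ref{corr2}) for $s\le\ell^{0.01}/\lambda$. For larger $s$, both the main term and, by Eq.~(\ref{tail}), $\Gamma$ itself have negligible sums. The total error is $O(\ell^{-1.09}/\lambda)$, which proves Eq.~(\ref{main}). In Case I we cut the sum at $s=6\ln\ell/\delta$ and use Eq.~(\ref{tailI}). The error is then $O(\ell^{-3}\ln\ell/\delta)$ and $\Lambda=\delta[1+O(\ell^{-3})]$, which proves Eq.~(\ref{w2}). \qed

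\subsection{Families on the line $y=1$}

It remains to prove the Proposition. From now on $\delta=0$ and $\eta=\epsilon$. The free process has mean density $e^{2\epsilon t}p_{(1+2\epsilon)t}$. By Eqs.~(\ref{kappa}) and (\ref{J}),
\begin{equation}
\Prob(|\xi^o_{t_1}|=3)=\epsilon\int_0^{t_1}q(u)\,du+O(\ell^{-20})=[\kappa+o(1)]\frac{t_1}T,
\label{split}
\end{equation}
where $t_1/T=\ell^{-13}$. Let $g_t(j)=\Prob(j\in\xi^o_t)$.

\begin{lemma}\label{family}
For $t\le2T$ one has $\E|\xi^o_t|^2\le C$ and $g_t(j)\le C/(1+t)$. For all $t$ one has $\sum_jg_t(j)e^{|j|/\sqrt T}\le Ce^{Ct/T}$.
\end{lemma}

\begin{proof}
For $t\le2t_1$ all three bounds follow from the free process. Since $\xi^A\subset\bigcup_{i\in A}\xi^i$, we have $g_{t+s}\le g_t*g_s$. For the same reason, Minkowski's inequality shows that $\E|\xi_t^o|^2$ is submultiplicative. Eqs.~(\ref{J}) and (\ref{split}) give $\E|\xi^o_{t_1}|^2\le1+Ct_1/T$, and the first bound follows.

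By reflection symmetry,
\[
\sum_jg_{t_1}(j)e^{\pm j_1/\sqrt T}=\E|\xi^o_{t_1}|+\sum_jg_{t_1}(j)\,[\cosh(j_1/\sqrt T)-1]\le1+Ct_1/T,
\]
where the last sum is estimated with the free process. The same holds for $j_2$, and convolution gives the third bound.

For the second bound, write $t=kt_1+u$ with $t_1\le u<2t_1$. Histories without branching show that $g_{t_1}=\frac12p_{(1-\epsilon)t_1}+f$, where $f\ge0$ has mass at most $\frac12(1+Ct_1/T)$. Expanding $g_u*g_{t_1}^{*k}$ gives
\[
g_t(j)\le(1+Ct_1/T)^k\sum_{l=0}^k\binom kl2^{-k}\frac C{(l+1)t_1}\le\frac C{(k+1)t_1}.\qedhere
\]
\end{proof}

Two families \emph{meet} when they occupy a common site. Until then they use different marks, so they can be coupled to independent families. Put $\beta=(\ln\ell)/\ell$.

\begin{lemma}\label{meet}
(a) Let two families start from sites more than $r$ apart, or from independent sites with law $p_{t_4}$. They meet by time $2T$ with probability at most $C\beta$.

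(b) Let four families start from independent sites with law $p_{t_4}$. The probability that each of them meets another by time $T$ is at most $C\beta^{3/2}$.
\end{lemma}

\begin{proof}
Let $h(j)$ be the probability that independent free processes from $o$ and $j$ meet within a time $t_5$. Their expected coincidence time in $[0,2t_5]$, summed over pairs of particles and over $j$, is at most $Ct_5$. After a meeting, the expected further coincidence time is at least $\int_0^{t_5}p_{2(1+2\epsilon)u}(o)\,du\ge c\ell$. Hence $\sum_jh(j)\le Ct_5/\ell$.

(a) By Lemma~\ref{family}, a family with random starting point occupies a given site at time $t$ with probability at most $C/(t_4+t)$. On each interval $[kt_5,(k+1)t_5]$ we dominate the two independent families by free processes. The meeting probability is then at most
\begin{equation}
\sum_{0\le k\le2T/t_5}\frac{Ct_5}{\ell\,(t_4+kt_5)}\,\E|\xi^o_{kt_5}|\le C\beta .
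\label{sum}
\end{equation}
For fixed starting points the same bound on the occupation probability holds when $t\ge t_4$. A meeting before $2t_4$ has probability at most $Ce^{-c\ell^5}$ by Eq.~(\ref{speed}).

(b) At the cost of a constant factor, suppose that families 1 and 2 take part in the first meeting, and that family 3 meets a specified family $l$ at that time or later. By the strong Markov property at the first meeting, this event has the same probability for four independent families.

Let $\mathcal M_k$ be the event that families 1 and 2 have met by time $kt_5$, or are within distance $\ell\sqrt{t_5}$ at that time. Then $\Prob(\mathcal M_k)\le C\beta+C\ell^2t_5/t_4\le C\beta$. If 3 meets $l$ during $[kt_5,(k+1)t_5]$, then 1 and 2 have met by the end of this interval. By Eq.~(\ref{speed}) this implies $\mathcal M_k$, except with probability $Ce^{-\ell/2}$. These exceptions are negligible even after summing over $k$.

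Family 3 is independent of $\mathcal M_k$ and of family $l$. So the sum in Eq.~(\ref{sum}) again applies, with $\E|\xi^o_{kt_5}|$ replaced by the mean size of family $l$ restricted to $\mathcal M_k$. By the Cauchy--Schwarz inequality and Lemma~\ref{family}, this is at most $C\beta^{1/2}$.
\end{proof}

The next lemma shows that particles are usually isolated, whatever the initial set. Its proof adapts a pairing argument used for coalescing walks in \cite{BG}. Let $\varrho(t)$ be the density of $\Xi^{\Z^2}_t$.

\begin{lemma}\label{isolate}
(a) $\varrho(t)\le C/t_1$ for $t\ge t_0/2$.

(b) For any finite $A$ and any $t\ge t_0$, a given box of radius $\ell\sqrt T$ contains a non-isolated point of $\xi^A_t$ with probability at most $C\ell^{-14}$.

(c) The probability that $\xi^A$ is nonempty and has no isolated point at each of the times $0,t_3,\dots,kt_3$ is at most $|A|e^{-ck/\ell}$.
\end{lemma}

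\begin{proof}
Let $u=t_1$ or $u=t_3$, and let $\mathcal N_u(A)$ count the points of $A$ that have another point within distance $\sqrt u$. Choose a maximal collection of disjoint pairs at distance at most $\sqrt u$. Unpaired points are more than $\sqrt u$ apart, so at most four of them lie within $\sqrt u$ of any paired point. There are therefore at least $\mathcal N_u(A)/10$ pairs.

A pair with separation $j$ merges by time $u$, before branching, with probability at least
\[
\frac{\int_0^up_{2s}(j)\,ds}{\int_0^up_{2s}(o)\,ds}-2\epsilon u\ge\frac c\ell .
\]
Summing over the pairs and the unpaired points gives
\begin{equation}
\E|\xi^A_u|\le\E|\Xi^A_u|\le(1+C\epsilon u)|A|-\frac c\ell\,\mathcal N_u(A).
\label{pair}
\end{equation}
If $u=t_3$ and $A$ has no isolated point, the right side is at most $(1-c/2\ell)|A|$. Iteration proves (c).

Applied in growing boxes, Eq.~(\ref{pair}) also holds for the densities of $\Xi^{\Z^2}$, since boundary effects are negligible by Eq.~(\ref{speed}). Points with no other point within $\sqrt{t_1}$ have density at most $1/t_1$. Hence
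\[
\varrho(t+t_1)\le\Big(1-\frac c{2\ell}\Big)\varrho(t)+\frac c{\ell t_1}.
\]
Since $t_0/t_1=\ell^{10}$, iteration proves (a).

Let $\varrho_*(t)$ be the density of non-isolated points of $\Xi^{\Z^2}_t$. Both $\varrho$ and $\varrho_*$ are nonincreasing, because $\Xi$ is monotone in its initial set and starts from the full lattice. With $u=t_3$, Eq.~(\ref{pair}) reads
\[
\frac c\ell\,\varrho_*(t)\le\varrho(t)-\varrho(t+t_3)+C\epsilon t_3\,\varrho(t).
\]
Summing in steps of $t_3$ from $t_0/2$ to $t_0$ gives $\varrho_*(t_0)\le C\ell t_3/(t_0t_1)=C\epsilon\ell^{-19}$. Now $\xi^A_t$ is contained in the process $\Xi$ started from all sites at time $t-t_0$, and the box has at most $C\ell^5/\epsilon$ sites. This proves (b).
\end{proof}

\subsection{Local magnetisation}

Let $T'=T+t_4$. For an arbitrary initial distribution of the spins, put $\phi_k(i)=\langle m_i(kT')^2\rangle^{1/2}$.

\begin{lemma}\label{recursion}
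Let $I$ have law $p_{t_4}(\cdot-i)$, and let $Y$ be a point of $\xi^I_T$ selected by any rule that depends only on this set and on $i$. Then
$\phi_{k+1}(i)\le\E\,\phi_k(Y)+C\sqrt\beta$.
\end{lemma}

\begin{proof}
Condition on the spins at time $kT'$. The conditional covariance of two spins at time $(k+1)T'$ is at most twice the probability that their families meet. By Lemma~\ref{meet}(a), the conditional variance of $m_i((k+1)T')$ is therefore at most $C\beta$.

The conditional mean is $\E[P_{t_4}\sigma_{\xi^I_T}]$, evaluated in the configuration at time $kT'$. By Lemmas~\ref{family} and \ref{isolate}(b), all points of $\xi^I_T$ are isolated except with probability $C\ell^{-14}$. Lemma~\ref{smooth} then bounds the modulus of the conditional mean by $\E|m_Y(kT')|+C\ell^{-10}$, where $\E$ averages over $Y$ only. Minkowski's inequality completes the proof.
\end{proof}

\emph{Proof that (a) implies (b) in the Proposition.} Take the random initial state and put $\psi_l(k)=\langle m_o(kT')^l\rangle$. Initially $\psi_4(0)\le\psi_2(0)\le C/t_4$. Lemma~\ref{recursion} and translation invariance give $\psi_2(k)\le C(k+1)^2\beta$.

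Let $B$ be the sum modulo two, at time $T$, of the four families of Lemma~\ref{meet}(b). Then $\psi_4(k+1)$ is the average of $P_{t_4}\sigma_B$ over $B$ and over the spins at time $kT'$. The size of $B$ is even, and all its points are isolated except with probability $C\ell^{-14}$. The event $|B|=2$ requires a meeting. The event $B=\emptyset$ requires every family to meet another, since no family is empty. Lemmas~\ref{smooth} and \ref{meet} and H\"older's inequality thus give
\[
\psi_4(k+1)\le\psi_4(k)+C\beta\,\psi_2(k)+C\beta^{3/2}.
\]
At $k=\lceil\ell^{0.01}\rceil$ we obtain $\psi_4(k)\le C(k^3\beta^2+k\beta^{3/2})\le C\ell^{-1.48}$. By Eq.~(\ref{dual}), $\psi_4(\infty)-\psi_4(k)$ is an average of probabilities $\Prob(kT'<\tau<\infty)$. By (a), these are smaller than any power of $1/\ell$. \qed

\subsection{Late extinction}

We prove part (a) by comparison with oriented percolation, a method applied to branching annihilating walks in \cite{BGray}. The difficulty is that $\xi$ is not monotone, so other particles may destroy the family we wish to follow. Lemmas~\ref{smooth} and \ref{recursion} overcome this, because their bounds do not involve the other particles. We first show that a suitably selected member of a family has a drift.

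\begin{lemma}\label{drift}
For every Euclidean unit vector $\mathbf e$, $\;\E\max_{j\in\xi^o_T}\mathbf e\cdot j\ge c\sqrt T$.
\end{lemma}

\begin{proof}
By the symmetry $j\to-j$, the left side is half the mean extent of $\xi_T^o$ in the direction $\mathbf e$.

Observe the family at multiples of $t_1$. In Eq.~(\ref{split}), triples that are not isolated contribute at most $\epsilon\int_0^{t_1}\min(1,Cr^2/u)\,du+C\ell^{-20}=o(t_1/T)$. So at each step a single particle becomes three isolated particles with probability $[\kappa+o(1)]t_1/T$, and every other outcome with more than one particle has total probability $o(t_1/T)$. With probability at least $c$, the family therefore consists of three isolated particles at a stopping time $u\le T/2$.

By Lemma~\ref{meet}(a), except with probability $C\beta$, the set $\xi^o_T$ is then the union of three independent families of age $T-u$. Choose points $Z$ and $Z'$ uniformly from the first two. By Lemma~\ref{family}, $Z$ lies within $C\sqrt T$ of its starting point with probability at least $3/4$, and $\Prob(Z=j)\le C/T$ for all $j$. Counting the lattice points in a strip gives $\Prob(|\mathbf e\cdot(Z-Z')|\le c_1\sqrt T)\le1/4+Cc_1$. This is at most $1/2$ for a small constant $c_1$, and the lemma follows.
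\end{proof}

Put $b=n\sqrt T$, and let $B_a$ be the box of radius $b$ centred at $(2ab,0)$.

\begin{lemma}\label{block}
There are integer constants $M$ and $R$ with the following property. Put $\cT=MnT'+t_4$ and $Q=[-Rb,Rb]^2$. For each finite $A$ with an isolated point in $B_0$ there is an event $\mathcal E_A$, determined by the marks in $Q\times[0,\cT]$, on which $\xi^A_{\cT}$ has isolated points in both $B_1$ and $B_{-1}$. This conclusion is unaffected by inserting a particle outside $Q$. As $\epsilon\to0$, $\Prob(\mathcal E_A)\to1$ uniformly in $A$.
\end{lemma}

\begin{proof}
\emph{Reaching $B_1$.} Let $i\in B_0$ be isolated in $A$. Define a Markov chain with $Y_0=i$ by repeating the selection in Lemma~\ref{recursion}, always choosing the point furthest in the direction $\mathbf e$ from $Y_k$ to the centre of $B_1$. Let $d_k\sqrt T$ be the Euclidean distance from $Y_k$ to that centre, and put $Z=(Y_{k+1}-Y_k)/\sqrt T$.

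Given $Y_k$, Lemmas~\ref{family} and \ref{drift} give $\E e^{|Z|}\le C$ and $\E\,\mathbf e\cdot Z\ge c$. Also
\[
|d_{k+1}-d_k|\le\|Z\|_2,\qquad d_{k+1}-d_k\le-\mathbf e\cdot Z+\frac{\|Z\|_2^2}{2d_k}.
\]
Expanding the exponential for a small constant $\theta$ shows that $e^{\theta d_k}$ contracts in mean by a factor $1-c$ whenever $d_k\ge C$. Hence $\E e^{\theta d_{k+1}}\le(1-c)\E e^{\theta d_k}+C$. Since $d_0\le4n$, there is a constant $M$ with $\E e^{\theta d_{Mn}}\le C$. In particular $\Prob(d_{Mn}>n/2)\to0$.

Now start the spin system with independent unbiased spins in $B_1$ and all other spins equal to $+1$. For this state, $\langle\sigma_A(\cT)\rangle=\Prob(\xi^A_\cT\cap B_1=\emptyset)$. Moreover $\phi_0(j)=o(1)$ uniformly for $j$ within $b/2$ of the centre of $B_1$. Lemmas~\ref{smooth} and \ref{recursion} give
\[
\Prob(\xi^A_\cT\cap B_1=\emptyset)\le\phi_{Mn}(i)+C\ell^{-10}\le\E\,\phi_0(Y_{Mn})+CMn\sqrt\beta=o(1).
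\]
The same holds for $B_{-1}$. By Lemma~\ref{isolate}(b), all points of $\xi^A_\cT$ in these boxes are isolated with probability $1-o(1)$.

\emph{Locality.} Let $Q'=[-4b,4b]^2$, and let $\partial Q$ be the outermost layer of sites of $Q$. Let $\mathcal H$ be the event that no family started from a point of $\partial Q\times[0,\cT]$ intersects $Q'$ at time $\cT$.

For $j\in Q'$, let $W^j_u$ be the set of sites whose family, started at time $u$, contains $j$ at time $\cT$. As $u$ decreases from $\cT$, this set evolves from $\{j\}$ by a nearest neighbour rule at the marks. The event $\mathcal H$ says that none of these sets reaches $\partial Q$. Furthermore, $j\in\xi^A_\cT$ exactly when $|A\cap W^j_0|$ is odd. Thus $\mathcal H$, and $\xi^A_\cT\cap Q'$ on $\mathcal H$, are determined by the marks in $Q$ and are unaffected by an insertion outside $Q$. We let $\mathcal E_A$ be the event that $\mathcal H$ occurs and both $B_1$ and $B_{-1}$ contain isolated points of $\xi^A_\cT$.

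It remains to show that $\Prob(\mathcal H)\to1$. A family first moves at a mark, and the expected number of marks in $\partial Q\times[0,\cT]$ is $e^{O(\ell)}$. Since $b/\sqrt{t_0}\ge\ell^{3/2}$, Eq.~(\ref{speed}) shows that, with probability $1-o(1)$, none of the families in question travels a distance $b$ during its first $2t_0$ units of time.

Suppose this holds, and that a family started at time $u$ violates $\mathcal H$. Let $v$ be the multiple of $t_0$ in $[u+t_0,u+2t_0)$. Then $v\le\cT$. At time $v$ the family has a point $j$, with $|j|\ge(R-2)b$, whose own family intersects $Q'$ at time $\cT$. This point belongs to the process $\Xi$ started from all sites at time $v-t_0$, whose state at time $v$ is independent of later marks. By Lemmas~\ref{isolate}(a) and \ref{family}, such a pair $(j,v)$ exists with probability at most
\[
\frac{\cT}{t_0}\,\frac C{t_1}\sum_{|j|\ge(R-2)b}e^{C\cT/T-(|j|-4b)/\sqrt T}\le\ell^{C}e^{(CM+6-R)n}.
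\]
Since $n\ge(\ln\ell)^2$, this tends to zero if $R$ is a large enough constant.
\end{proof}

\emph{Proof of part (a) of the Proposition.} We use the contour and restart arguments of oriented percolation \cite{Durrett}. Divide the history of the process into alternating waits and trials. During a \emph{wait} we inspect it at intervals $t_3$ until it is empty or has an isolated point. A wait interrupted by the insertion begins afresh. If the process is empty we stop. Otherwise a \emph{trial} begins, with the origin of space and time moved to an isolated point.

During a trial, consider the sites $(a,k)$ with $k\ge0$ and $a+k$ even. Call $(a,k)$ closed if $B_a$ contains an isolated point at time $k\cT$ but the corresponding translate of the event in Lemma~\ref{block} fails. Also call it closed if its translate of $Q\times(0,\cT]$ contains the insertion. The latter applies to at most $R+1$ sites.

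Declare $(0,0)$ reached. If $(a,k)$ is reached and not closed, declare $(a\pm1,k+1)$ reached. Every reached site corresponds to a box containing an isolated point. The trial ends at the first level with no reached site. In particular, if $\tau<\infty$ then every trial ends.

Fix $\gamma>0$ by $3\gamma^{1/[4(R+1)]}=1/2$, and take $\epsilon$ so small that $\Prob(\mathcal E_A)\ge1-\gamma$ for all $A$. Given the past, sites of one level with $|a-a'|>R$ are closed independently. So without an insertion, any $l$ specified sites are all closed with probability at most $\gamma^{l/(R+1)}$. An insertion multiplies this bound by at most $1/\gamma$.

Suppose the trial ends at level $k$. Surround each reached site by the diamond with vertices $(a\pm1,k')$ and $(a,k'\pm1)$, where $k'$ is its level. The outer boundary of their union has some length $L\ge\max(k,4)$, and there are at most $3^L$ possible boundaries of this length. Half of the edges face upward, and each of these belongs to a closed site. Thus at least $L/4$ specified sites are closed. Summing over $L$ gives two conclusions, conditionally on the start of the trial:

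(i) without an insertion, the trial ends with probability at most $1/2$;

(ii) in any case, it ends after lasting longer than $k\cT$ with probability at most $C2^{-k}$.

At most one trial contains the insertion. By (i), the probability that more than $2k+1$ trials end is at most $2^{1-k}$.

Finally, Eq.~(\ref{speed}) with $\theta=1$ shows that the maximal number of particles up to time $t$ has mean at most $C(1+t)^2$. By Lemma~\ref{isolate}(c), a given wait begins before $t=Ck^2\cT$ and lasts longer than $k\cT$ with probability at most
\[
C(1+t)^2\exp[-ck\cT/(\ell t_3)]\le Ce^{-k},
\]
because $\ln\cT=O(\ell)$ while $\cT/(\ell t_3)\ge\ell^{32}$.

Outside these exceptional events, extinction implies that there are at most $4k+4$ waits and trials, each no longer than $k\cT$. Hence $\Prob(Ck^2\cT\le\tau<\infty)\le Ck2^{-k}$ for all $k\ge1$. Since $\cT\le CnT$, part (a) follows. This completes the proof of the Proposition and of the Theorem. \qed

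\section{Summary and Conclusions}

We have proved that the virtual walk is asymptotically Gaussian near the voter point in the region $\epsilon\ge-K\delta$, with variance per step $D\simeq2/[\lambda\ln(1/\lambda)]$. The two width exponents fitted in \cite{MS} are effective values, and the true exponent is $1/2$ in both directions.

Mullick and Sen suggested that the two kinds of noise are responsible for the difference between the directions, and Eq.~(\ref{lambda}) makes this precise. Bulk noise acts on a single ancestor and contributes its full rate $\delta$. Interfacial noise has an effect only when three ancestors avoid one another, which reduces its rate by the factor $\kappa/\ln^3(1/\epsilon)$. At equal distances from the voter point, the widths on the two lines are therefore in the asymptotic ratio $\kappa^{-1/2}\ln^{3/2}(1/\epsilon)$.

The results are asymptotic and concern the infinite lattice. The error bounds have not been optimised, and they do not establish accuracy at the parameter values simulated in \cite{MS}. We have no closed form for the random walk constant $\kappa$. The finite-size crossover at the voter point itself and the majority voter transition have not been considered here.

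\end{document}
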